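\documentclass[preprint,amsmath,amssymb,floatfix]{revtex4}
\begin{document}
\title{Global optimality of the icosahedron in the cavity scheme for the
locally preferred structure of the Lennard-Jones liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Mossa and Tarjus define the locally preferred structure of a liquid as the
ground state of a cluster placed in a cavity within a mean-field environment,
and they locate it by a stochastic search. We give a proof for thirteen
Lennard-Jones atoms, one of which marks the center of the cavity. When the
other twelve positions and the cavity radius are all free, every global minimum
is a regular icosahedron. This holds for any liquid whose pair distribution
function obeys four integral inequalities, which we verify at the state point
studied by these authors. The cavity wall may be sharp, or smooth and
sufficiently steep. We also raise the certified lower bound on the energy of
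the isolated 13-atom cluster from $-61.31$ to $-50.43$ well depths.
\end{abstract}
\maketitle

Many accounts of supercooling and glass formation assume that the atoms of a
liquid favor a local arrangement which the crystal does not contain. The
standard example goes back to Frank~\cite{frank}, who observed that twelve
Lennard-Jones atoms around a central one have a lower energy as an icosahedron
than in either close-packed arrangement. His comparison involves three
candidates and ignores the surrounding liquid. Mossa and
Tarjus~\cite{mt03,mt05} put the cluster in a spherical cavity, represented the
outside liquid by a mean field built from the pair distribution function $g$,
and searched for the lowest minimum by basin hopping~\cite{wales}. They found
the 13-atom icosahedron, first with a sharp cavity wall~\cite{mt03} and then
with a smooth one~\cite{mt05}. More elaborate descriptions of the environment
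have since been developed for hard spheres~\cite{robinson}.

A search of this kind cannot exclude a lower minimum, and it must be repeated
at each state point. As far as we know, Lennard-Jones ground states have been
certified only for isolated clusters of at most seven atoms, by
computer-assisted proofs~\cite{shen,li}. The icosahedron is known to be optimal
for twelve points \emph{on a sphere} with a completely monotonic
repulsion~\cite{andreev,ck07}. This rests on the linear programming
bound~\cite{yudin}, which has also been applied on the sphere to specially
designed potentials~\cite{ck09}. These results cover neither the
Lennard-Jones attraction nor atoms at unequal distances from the center.

In this note we treat both effects and solve the 13-atom cavity problem with a
central atom. We use the linear programming bound with a kernel that depends on
the radii, an idea familiar from packings of unequal spheres~\cite{delaat}.
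Large cavities are excluded by a minorant of positive type, the classical tool
for proving thermodynamic stability~\cite{fisher}. All numbers below are values
of explicit elementary functions.

We take the well depth and the position $2^{1/6}\sigma$ of the potential
minimum as units, so that $v(d)=d^{-12}-2d^{-6}$. As in Ref.~\cite{wca}, we
write $v=v_{att}+v_{rep}$, with $v_{att}=-1$ for $d\le1$ and $v_{att}=v$ for
$d\ge1$. One atom sits at the origin. Twelve others have positions ${\bf r}_i$
with $r_i\le R$, where $R\ge\sigma$ is variable. The liquid, of density $\rho$,
begins at the radius $c=R+a$, with $a=\sigma/2$ as in Ref.~\cite{mt03}. With
$E$ the sum of $v$ over the 78 pairs, the function to be minimized is
\begin{equation}
{\cal U}=E+W(0,R)+\sum_{i=1}^{12}W(r_i,R),\qquad
W(r,R)=\frac\rho2\int_{|{\bf r}'|>c}d^3{\bf r}'\,
(g\,v_{att})(|{\bf r}-{\bf r}'|).
\label{U}
\end{equation}
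We assume that $g\ge0$ is bounded and that the measure
$d\mu=2\pi\rho\,x^2g(x)|v_{att}(x)|\,dx$ satisfies
\begin{subequations}\label{hyp}
\begin{align}
&\int_{0.8}^{2.25}\Big(x-\frac{a^2}{x}\Big)d\mu\ge5,\label{ha}\\
&\int_{0.8}^{2.25}\frac{d\mu}{x}\ge3.6,\label{hb}\\
&\int_{0.8}^{\infty}(2.24-x^2)\frac{d\mu}{x}\ge0,\label{hc}\\
&\int_0^\infty d\mu\le30.\label{hd}
\end{align}
\end{subequations}
A centered regular icosahedron of radius $R$ has energy
$E_{ico}(R)=28.480957\,R^{-12}-71.0625\,R^{-6}$. Two radii play a special role:
\[
R_1=1.28^{-1/6}=0.95969=1.0772\,\sigma,\qquad b=0.64^{-1/6}=1.07722 .
\]
We write $E_1=E_{ico}(R_1)=-44.2968$ and $W_1=W(R_1,R_1)$.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $0<R\le R_1$. Among all
positions with $r_i\le R$, the energy $E$ is minimized only by the regular
icosahedron of radius $R$.}

\medskip\noindent\textbf{Theorem 2.} \emph{Under conditions (\ref{hyp}),
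${\cal U}$ attains its minimum over all positions and all $R\ge\sigma$. Every
minimizer is a regular icosahedron with $r_i=R$, where $R$ minimizes
$E_{ico}(R)+12W(R,R)+W(0,R)$ on $[\sigma,R_1]$.}

\medskip
To smooth the wall, we drop the constraints $r_i\le R$ and set
\begin{equation}
{\cal U}_\eta={\cal U}+\sum_{i=1}^{12}v_{rep}\big(1-(r_i-R)/\eta\big),
\qquad r_i<R+\eta .
\label{Ueta}
\end{equation}
The case $\eta=1$ is the wall of Ref.~\cite{mt05} with overlap parameter
$0.62$.

\medskip\noindent\textbf{Theorem 3.} \emph{Under conditions (\ref{hyp}), there
is an $\eta_0>0$ such that, for $0<\eta<\eta_0$, every global minimizer of
${\cal U}_\eta$ is a regular icosahedron centered at the origin.}

\medskip
Before the proofs we show that conditions (\ref{hyp}) hold in cases of
interest. For the van der Waals profile, $g=0$ below $\sigma$ and $g=1$ above,
the four integrals are $5.99$, $4.30$, $1.42$ and $5.80$ times $\rho\sigma^3$.
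The conditions therefore hold for $0.84\le\rho\sigma^3\le5$.

Mossa and Tarjus work at $\rho\sigma^3=0.88$ and $T=1.095$, with the fit of
Ref.~\cite{matteoli} and the parameters listed in Ref.~\cite{mt03}. With
$y=x/(1.065\,\sigma)$, this fit is $g=2.83\,e^{-135.9(1-y)^2}$ for $y<1$ and
\[
g=1+0.899\,y^{-13.42}+(1-0.069/y)\,e^{-1.579(y-1)}\cos[6.886(y-1)]
\]
for $y\ge1$. It increases up to $y=1$ and then decreases at least until
$x=1.2$. The first two negative lobes of the damped cosine have depths below
$0.5$ and $0.12$, and the first ends before $x=1.6$. This gives the following
lower bounds, each valid from the listed $x$ to the next one:
\[
\begin{array}{c|cccccccc}
x&0.87&0.9&1&1.05&1.1&1.15&1.2&1.6\\ \hline
g\ge&1.1&1.95&1.8&1.45&1.1&0.85&0.5&0.88
\end{array}
\]
Integrating them gives more than $5.13$ in (\ref{ha}) and more than $4.48$ in
(\ref{hb}). The integral in (\ref{hc}) is
$\pi\rho\int(2.24-x^2)g|v_{att}|\,d(x^2)$. The range $0.9\le x\le1.1$
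contributes more than $0.77\pi\rho$. The negative part is smaller than
$0.63\pi\rho$, because $g\le1.41$ and $|v_{att}|\le2x^{-6}$ there. Finally
$g\le2.83$ bounds (\ref{hd}) by $20$. Theorems 2 and 3 thus apply to this
liquid.

The main step of the proofs is a sharp bound that allows unequal radii. Put
$z_i=r_i^{-6}/1.28-1$ and $z^\pm=\max(\pm z,0)$. The condition $r_i\le b$ then
reads $z_i\ge-1/2$.

\medskip\noindent\textbf{Lemma 1.} \emph{If all $r_i\le b$, then
$E\ge E_1-0.1972\sum_iz_i^-$, with equality only for the regular icosahedron of
radius $R_1$.}

\medskip\noindent\emph{Proof.} We may assume $E\le E_1$. Since $v\ge-1$ and
$v(0.72)>37$, all distances then exceed $0.72$.

Consider two outer atoms at radii $r\ge r'$, with variables $z,z'$, and let $t$
be the cosine of the angle between them. Put $\nu=1-t$ and $Y=0.16/\nu^3$.
Their distance obeys $d^2=2\nu rr'+(r-r')^2$, and we define $\zeta$ by
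$d^{-6}=Y(1+\zeta)$. We claim that
\begin{equation}
-\frac12\le\zeta\le\frac{z+z'}2,\qquad\text{and}\qquad
\frac2{1+\zeta}\le\frac1{1+z}+\frac1{1+z'}\quad\text{if }t\le\frac58 .
\label{geo}
\end{equation}
The upper bound on $\zeta$ follows from $d^2\ge2\nu rr'$ and the
arithmetic-geometric mean inequality. The lower bound follows from
\begin{equation}
2\nu r^2-d^2=(r-r')\,[d^2-r(r-r')]/r',
\label{proj}
\end{equation}
since $r(r-r')<0.39<d^2$. With $\delta=(r-r')^2/(2rr')<0.083$, the last claim
reads $(1+\delta/\nu)^3\le1+9\delta+12\delta^2+4\delta^3$, which is true for
$\nu\ge3/8$.

The cosines that occur in the icosahedron are $-1$ and $\pm\alpha$, with
$\alpha=1/\sqrt5$. Let $e=t^2-1/5$ and define
\begin{align*}
k&=2.35+0.3t-2.5t^2+1.5t^4,\\
h&=-0.55-t+(1.5625t-0.1875)e+e^2[1.4225+(1+t)k],\\
p&=-0.05+0.038e,\qquad q=0.125+0.3t-0.5t^3,\\
\psi(z)&=-pz+0.148(z^+)^2+q(z^-)^2 .
\end{align*}
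Note that $-0.05\le p<0$. We will prove the pair inequality
\begin{equation}
v(d)+\psi(z)+\psi(z')\ge h(t).
\label{pair}
\end{equation}
Direct expansion gives the three identities
\begin{equation}
Y^2-2Y-h=(1+t)e^2(K-k),\qquad Y^2-Y-p=(1+t)e\,s,\qquad (1+t)s^2-KY^2=L,
\label{id}
\end{equation}
where
\begin{align*}
K&=0.02\,\nu^{-6}(1+5.5\nu+19\nu^2+40.75\nu^3+64.125\nu^4+71.125\nu^5),\\
s&=0.016\,\nu^{-6}(1+3\nu+6.5\nu^2+6.375\nu^3+4.75\nu^4+2.375\nu^5),\\
L&=10^{-6}\nu^{-6}(29992+16956\nu+3648\nu^2-1976\nu^3-2888\nu^4-1444\nu^5).
\end{align*}

(i) \emph{Reduction to one radial variable.} We have $v(d)=F(\zeta)$, with
$F(\zeta)=[Y(1+\zeta)-1]^2-1$. Let $\bar z=(z+z')/2$.

For $t\le\alpha$ we have $q>0$, so $\psi$ is convex and
$\psi(z)+\psi(z')\ge2\psi(\bar z)$. Also $Y<1$, so $F$ decreases until it
reaches $-1$ at a positive argument, beyond which $\psi$ increases. Since
$\zeta\le\bar z$, the left side of (\ref{pair}) is at least the minimum of
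$F+2\psi$.

For $\alpha\le t\le5/8$, let $\tilde\psi$ be $\psi$ with $q$ replaced by
$q/1.04$. As a function of $m=1/(1+z)$, the term $(z^-)^2$ is convex on
$(0,3/2]$ and concave on $[3/2,2]$. On the latter interval we replace it by its
tangent at $3/2$. This increases it by a factor of at most $1.04$, as one
checks at $m=2$, where $7/27<0.26$. The other terms of $\psi$ are convex in
$m$. Hence there is a convex function of $m$ between $\tilde\psi$ and $\psi$.
It follows that $\psi(z)+\psi(z')\ge2\tilde\psi(z_H)$, where $1+z_H$ is the
harmonic mean of $1+z$ and $1+z'$. The same bound holds with $\bar z$ in place
of $z_H$. By (\ref{geo}), $z_H\le\zeta\le\bar z$, and $\tilde\psi$ is convex in
$z$. The left side of (\ref{pair}) is therefore at least
$F(\zeta)+2\tilde\psi(\zeta)$.

For $t\le0.59$ we now minimize over all real $\zeta$. By (\ref{id}), the
minimum lies at $\zeta\ge0$ if $|t|\le\alpha$ and at $\zeta\le0$ otherwise. It
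is at least $Y^2-2Y-(Y^2-Y-p)^2/(Y^2+2\kappa)$, where
\[
\kappa=q(t)\ \text{ on }[-1,-\alpha],\qquad
\kappa=0.148\ \text{ on }[-\alpha,\alpha],\qquad
\kappa=0.19\ \text{ on }[\alpha,0.59].
\]
Thus (\ref{pair}) holds for $t\le0.59$ provided that
\begin{equation}
(K-k)(Y^2+2\kappa)\ge(1+t)s^2 .
\label{one}
\end{equation}

(ii) \emph{The range $-1\le t\le-1/7$.} The fourth derivative of $K$ with
respect to $t$ is positive, so $K$ lies above its cubic Taylor polynomial at
$t=-1/2$. With $\xi=t+1/2$ and $|\xi|\le1/2$, this gives
\[
K-k-0.24(1+t)\ge0.061-0.16\xi+2.52\xi^2+5.3\xi^3-1.5\xi^4>0 .
\]
Indeed, for $\xi\ge0$ the first three terms have a positive sum and the last
two a nonnegative one. For $\xi\le0$ the polynomial is at least
$0.061-0.093|\xi|$. It remains to check $s^2\le0.48\kappa$, using that $s$
increases with $t$. On $[-1,-\alpha]$ we have $s<0.1293$ and $\kappa>0.0355$.
On $[-\alpha,-1/7]$ we have $s<0.253$ and $\kappa=0.148$. This proves
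(\ref{one}) in this range.

(iii) \emph{The range $-1/7\le t\le0.59$.} If $k\le\bar k$ on an interval, the
last identity in (\ref{id}) shows that (\ref{one}) follows from
\[
\Pi(\nu)=\nu^6\,[\,2\kappa(K-\bar k)-\bar kY^2-L\,]>0 .
\]
In each of the three cases below, $\Pi$ is a polynomial of degree six whose
coefficients have the signs $-,+,+,+,+,+,-$. By Descartes' rule it is positive
on a single interval of $\nu>0$, so two values suffice:
\[
\begin{array}{c|cc|ll}
t&\kappa&\bar k&&\\ \hline
{[-1/7,\alpha]}&0.148&2.37&\Pi(0.55)>0.034&\Pi(8/7)>0.35\\
{[\alpha,0.55]}&0.19&2.05&\Pi(0.45)>0.016&\Pi(0.56)>0.09\\
{[0.55,0.59]}&0.19&1.9&\Pi(0.41)>0.0009&\Pi(0.45)>0.021
\end{array}
\]

(iv) \emph{The range $0.59\le t<1$.} Here $h$ is convex, because
\[
h''=t^3(108t^4-130.2t^2+74.2)+t^2(84t^4-84t^2+56.55)+2.415t-3.569>0 .
\]
At $t=0.59$, $5/8$ and $1$, the values of $h+1$ are $0.0641$, $0.1328$ and
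$3.5724$. The function $(Y/2-1)^2$ is also convex in $t$, so it lies above its
tangents.

On $[0.59,5/8]$ we have $q/1.04\ge0.183$ and $p>-0.0444$. The convex function
$F+2\tilde\psi$ has positive slope at $\zeta=-1/2$, so
\[
F+2\tilde\psi+1\ge(Y/2-1)^2+0.047\ge0.072+2.73(t-0.59).
\]
On $[5/8,1)$ we use $\zeta\ge-1/2$ and $\psi\ge-0.044$ to obtain
\[
v(d)+\psi(z)+\psi(z')+1\ge(Y/2-1)^2-0.088\ge0.179+12.5(t-5/8).
\]
Each affine bound exceeds $h+1$ at both ends of its interval, and hence
throughout. This completes the proof of (\ref{pair}). We have also shown that,
for $z=z'=0$, equality requires $t\in\{-1,\pm\alpha\}$.

(v) \emph{Summation.} In terms of Legendre polynomials, $h=\sum_{l=0}^9c_lP_l$,
with
\begin{gather*}
c_0=-0.247267,\quad c_1=1/1320,\quad c_2=0.775918,\quad c_3=1.082150,\quad
c_4=0.707913,\\
c_5=0.204444,\quad c_6=0,\quad c_7=0.002852,\quad c_8=0.029837,\quad
c_9=0.015796 .
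\end{gather*}
Also $q=0.125-0.2P_3$ and $p=p_0+p_2P_2$, with $p_2=0.076/3$ and
$11p_0-p_2=-0.5196$. By the addition theorem, the form
$\langle f,f'\rangle_l=\sum_{i,j=1}^{12}f_if'_jP_l(t_{ij})$ is positive
semidefinite. Since $|P_l|\le1$, it obeys
$\langle f,f\rangle_l\le12\sum_if_i^2$.

We sum (\ref{pair}) over the 66 outer pairs and add the twelve central terms
$v(r_i)=-0.9216+0.7168z_i+1.6384z_i^2$. The constant term is
$-12\times0.9216+72c_0-6h(1)=E_1$, and
\begin{align*}
E\ge E_1&+\sum_i\big[0.1972z_i+0.0104(z_i^+)^2+0.0634(z_i^-)^2\big]\\
&+\frac12\sum_{l\ge1}c_l\langle1,1\rangle_l
+p_2\langle z,1\rangle_2+0.2\langle(z^-)^2,1\rangle_3 .
\end{align*}
Completing the square gives
$\frac12c_l\langle1,1\rangle_l+\beta\langle f,1\rangle_l
\ge-(6\beta^2/c_l)\sum_if_i^2$. As $z_i^-\le1/2$, the second line is at least
$-\sum_i[0.005z_i^2+0.0555(z_i^-)^2]$. Therefore
\[
E\ge E_1+0.1972\sum_iz_i+0.002\sum_iz_i^2 ,
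\]
which implies the stated bound. Equality forces all $z_i=0$ and all
$t_{ij}\le\alpha$. The only twelve points on a sphere with this separation are
the vertices of a regular icosahedron~\cite{fejes}. \hfill$\square$

\medskip\noindent\emph{Proof of Theorem 1.} Let ${\cal A}$ be the sum of
$d^{-12}$ over the 78 pairs. We first show that the icosahedron on the boundary
of a ball minimizes ${\cal A}$ in that ball. By scaling we may take radius one,
where the icosahedron has ${\cal A}<29$. In any competitor with ${\cal A}<29$,
all distances exceed $0.755$, so $r(r-r')<d^2$ for every outer pair. By
(\ref{proj}), projecting the outer atoms radially onto the unit sphere does not
decrease any distance. On the sphere, the icosahedron minimizes every
completely monotonic function of the squared distance summed over
pairs~\cite{ck07}, which proves the claim.

Now dilate the ball of radius $R$ to radius $R_1$, and mark the new values by a
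prime. With $y=(R_1/R)^6\ge1$,
\begin{equation}
E=yE'+y(y-1){\cal A}' .
\label{scale}
\end{equation}
All $z_i'\ge0$, so by Lemma 1 only the icosahedron of radius $R_1$ minimizes
$E'$. It also minimizes ${\cal A}'$. \hfill$\square$

\medskip
Large cavities require a bound that holds at all distances. Let
$j(x)=\sin x/x$.

\medskip\noindent\textbf{Lemma 2.} \emph{For all $d>0$,
$v(d)\ge H(d)=2.67\,j(4.4d)-0.424$.}

\medskip\noindent\emph{Proof.} From $j(x)=\int_0^1\cos(xu)\,du$ we get
$|j''|\le1/3$, so $|H''|<17.24$. For $d=1-\delta\le1$ this gives
\begin{equation}
H\le-1.0014+0.244\delta+8.62\delta^2,\qquad v\ge-1+36\delta^2,
\label{core}
\end{equation}
and the difference of the two bounds has negative discriminant. On $[1,1.04]$,
$H$ is convex and is below $-1$ at both ends. On $[1.04,1.71]$ both $v$ and $H$
increase, and
\[
\begin{array}{c|ccccccccc}
d&1.04&1.11&1.22&1.38&1.51&1.59&1.64&1.68&1.71\\ \hline
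-v&.9560&.7834&.5146&.2686&.1616&.1199&.1002&.0870&.0784\\
-H&1.0021&.9627&.8183&.5162&.2821&.1744&.1268&.1007&.0883
\end{array}
\]
Each value of $-H$ exceeds the value of $-v$ in the preceding column, so $H<v$
on every cell. Beyond $1.71$ we have $j<0.1284$, so $H<-0.081<v$.
\hfill$\square$

\medskip
The function $j(4.4|{\bf r}|)$ is the average of
$e^{4.4i\,{\bf n}\cdot{\bf r}}$ over unit vectors ${\bf n}$. For any $N$
points, the Cauchy--Schwarz inequality then gives
$\sum_{i,i'}j(4.4d_{ii'})\ge[\sum_ij(4.4r_i)]^2$, and so
\begin{equation}
\sum_{i<i'}v(d_{ii'})\ge1.335\Big[\sum_ij(4.4r_i)\Big]^2-1.335N-0.212N(N-1).
\label{bessel}
\end{equation}
Dropping the square, every isolated 13-atom cluster has energy at least
$-50.43$. The bound $\max\{-0.39299N(N-1),-14.316N\}$ of Ref.~\cite{li} gives
$-61.31$ in this case, and (\ref{bessel}) improves on it for $9\le N\le62$.

\medskip\noindent\emph{Proof of Theorem 2.} A sphere of radius $x$ around an
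atom at radius $r$ has a fraction $[(r+x)^2-c^2]/(4rx)$ of its area outside the
cavity, when $|x-c|<r$. Hence, as in Ref.~\cite{mt03},
\begin{gather*}
\frac{\partial W}{\partial R}=\frac c{2r}\int_{c-r}^{c+r}\frac{d\mu}x,\qquad
\frac{\partial W}{\partial r}=-\frac1{4r^2}\int_{c-r}^{c+r}
(c^2+r^2-x^2)\frac{d\mu}x,\\
\frac{d}{dR}W(R,R)=\frac1{4R^2}\int_a^{2R+a}\Big(x-\frac{a^2}x\Big)d\mu .
\end{gather*}
In particular $W(r,R)$, including $W(0,R)$, is nondecreasing in $R$. For
$\sigma\le R\le R_1$ and $0.68\le r\le R$ we have $c-r<0.8$ and
$c^2+r^2>2.24$. Condition (\ref{hc}) then gives $\partial W/\partial r\le0$,
so
\begin{equation}
W(r,R)\ge W(R,R).
\label{W1}
\end{equation}
For $R\ge R_1$ and $0.68\le r\le R$, monotonicity in $R$, (\ref{W1}) and
(\ref{ha}) give
\begin{equation}
W(r,R)\ge W_1+\Gamma(r),\qquad \Gamma(r)=1.25\,(1/R_1-1/r)^+ .
\label{W2}
\end{equation}
Suppose in addition that $r\ge0.87$ and $R'\le\min(R,1.22)$. For cavity
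parameters between $\max(r,R_1)$ and $R'$, the interval $(c-r,c+r)$ contains
$[0.8,2.25]$ and $c/r>1.365$. By (\ref{hb}), $\partial W/\partial R>2.45$
there, so
\begin{equation}
W(r,R)\ge W_1+\Gamma(r)+2.45\,[R'-\max(r,R_1)]^+ .
\label{W3}
\end{equation}

An atom with $r_i<0.68$ has $v(r_i)+1>83$, whereas $-30\le W\le0$ by
(\ref{hd}). If there is such an atom, then
${\cal U}>-25+12W(\hat R,\hat R)+W(0,\hat R)$, with $\hat R=\min(R,R_1)$.
Since $E_{ico}<-28$ on $[\sigma,R_1]$, the icosahedron of radius $\hat R$ does
better. We may therefore assume that all $r_i\ge0.68$. Let
${\cal U}_1=E_1+12W_1+W(0,R_1)$ be the value for the icosahedron at $R_1$.

For $R\le R_1$, Theorem 1 and (\ref{W1}) show that the icosahedron of radius
$R$ is the unique minimizer at that $R$. It remains to prove that
${\cal U}>{\cal U}_1$ whenever $R>R_1$.

For $R_1<R\le b$, concavity of $(1+z)^{1/6}$ gives
$\Gamma(r_i)\ge0.217z_i^-$. Lemma 1 and (\ref{W2}) then yield
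${\cal U}\ge{\cal U}_1$. Equality would force the icosahedron of radius $R_1$,
for which (\ref{W3}) with $R'=R$ makes the inequality strict.

For $R\ge b$, we apply (\ref{bessel}) to the twelve outer atoms and use
$S^2\ge-2\lambda S-\lambda^2$ for the square. Together with (\ref{W3}) this
gives
\begin{gather}
{\cal U}-{\cal U}_1\ge\sum_i[T(r_i)-\theta],\qquad
\theta=\frac{2.67\lambda^2}{24}-0.0244,\label{T}\\
T(r)=v(r)-2.67\lambda\,j(4.4r)+\Gamma(r)+2.45\,[R'-\max(r,R_1)]^+ ,\nonumber
\end{gather}
where the last term is omitted for $r<0.87$. We make two choices of
$(\lambda,R')$ below, both with $0<\lambda\le2.5$. For $r<0.87$ we have
$T>0.705$ in either case: on $[0.72,0.87]$, $v>0.705$ and $j<0$, while $v>37$
at smaller $r$. On $[0.87,R']$ the sum of the last two terms of $T$ is
nonincreasing. We also use the fact that a function with $T''\le M$ on a cell
of width $w$, $M\ge0$, lies at most $Mw^2/8$ below its smaller end value.

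If $b\le R\le1.22$, take $\lambda=2.5$ and $R'=b$, so that $\theta<0.671$. On
$[0.87,1]$, (\ref{core}) bounds the first two terms of $T$ below by $0.437$,
and the last two are at least $0.241$. On $[1,1.22]$ we have
\[
\begin{array}{c|cccccc}
r&1&1.025&1.05&b&1.11&1.22\\ \hline
T&0.6853&0.6797&0.6818&0.6795&0.7396&0.7490
\end{array}
\]
On each cell $T''\le v''$, since $j$ is convex and $\Gamma$ is concave there.
Moreover $v''\le72$ on $[1,b]$, $v''<9$ on $[b,1.11]$, and $v''<0$ beyond. The
interpolation error is below $0.0067$, so $T>0.672$ throughout.

If $R\ge1.22$, take $\lambda=1$ and $R'=1.22$, so that $\theta<0.087$. By
Lemma 2, the first two terms of $T$ are at least $-0.424$. The last two exceed
$0.516$ on $[0.87,1.04]$ and on $[1.59,\infty)$. In between,
\[
\begin{array}{c|cccccc}
r&1.04&1.11&1.22&1.38&1.51&1.59\\ \hline
T&0.1636&0.2011&0.1576&0.2203&0.1712&0.1468
\end{array}
\]
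Here $T''<47$ on the first cell and $T''<17.3$ on the others. The interpolation
error is below $0.056$, so $T>0.09$ throughout.

Thus (\ref{T}) gives ${\cal U}\ge{\cal U}_1+0.012$ for all $R\ge b$. The
problem is reduced to minimizing a continuous function on $[\sigma,R_1]$, and
the theorem follows. \hfill$\square$

\medskip\noindent\emph{Proof of Theorem 3.} Below, $C$ and $\gamma$ denote
positive constants independent of $\eta$. The derivative
$\partial W/\partial R$ is the integral over a sphere of a bounded kernel that
decays as $x^{-6}$, so it is uniformly bounded. Hence ${\cal U}_\eta$ at $R$ is
at least ${\cal U}$ at $R+\eta$ minus $C\eta$. Also
$\inf{\cal U}_\eta\le\min{\cal U}$. The gap just proved for $R\ge b$ confines
nearly optimal configurations to a compact set. So minimizers exist for small
$\eta$, and as $\eta\to0$ they accumulate only at minimizers of ${\cal U}$.
Consider a sequence of them converging to an icosahedron of radius
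$R_*\le R_1$.

At the limit, $\partial E/\partial r_i=E_{ico}'(R_*)/12<0$ and
$\partial W/\partial r\le0$. For small $\eta$, radial force balance therefore
puts every outer atom in the region $r_i>R$. There the wall term of
(\ref{Ueta}) has second derivative at least $72/\eta^2$.

By symmetry, the icosahedron is a critical point of $E$ with respect to the
angles at every common radius. At radius $R_*$ it is nondegenerate modulo
rotations. Indeed, $K>k$ at $t=-1$ and $t=\pm\alpha$, so (\ref{id}), step (v)
and (\ref{scale}) bound the excess energy below by
$\gamma\sum_{i<j}(t_{ij}-t_{ij}^{ico})^2$. The Gram matrix of vectors spanning
three dimensions determines them smoothly up to an orthogonal map.
Nondegeneracy persists at nearby radii.

Let $\bar r$ be the mean of the $r_i$, let $D^2=\sum_i(r_i-\bar r)^2$, and let
$\Omega$ be the distance of the twelve directions from the nearest set of
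icosahedral directions. Compare the minimizer with the icosahedron of radius
$\bar r$ at the same $R$. The terms linear in $r_i-\bar r$ cancel by symmetry,
and $\partial W/\partial r$ is locally Lipschitz because $g$ is bounded. The
excess of ${\cal U}_\eta$ is therefore at least
$\gamma\Omega^2-C\Omega D+(36\eta^{-2}-C)D^2$. For small $\eta$ this is
positive unless $\Omega=D=0$. \hfill$\square$

\medskip
In conclusion, the icosahedral ground state of the 13-atom cavity problem is
established against every arrangement around a central atom, without assuming
symmetry, equal radii or a bound on the cavity size. The liquid enters only
through the inequalities (\ref{hyp}), so one proof covers a whole class of
state points.

Three parts of the numerical picture of Ref.~\cite{mt05} are not proved here.
We have fixed one atom at the center of the cavity. We have no estimate of
$\eta_0$, so the particular wall $\eta=1$ is not covered. We have also not
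compared different numbers of atoms, and such a comparison can single out
thirteen only within a limited range of sizes. For the van der Waals profile at
$\rho\sigma^3=0.88$, Theorem 2 and $W\ge-\int d\mu>-5.11$ give
${\cal U}/13>-8.52$. Since $W\le0$, a large ball of face-centered cubic
crystal, whose energy per atom tends to $-8.61$, does better.

\end{document}
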